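\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}{Conjecture}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}

\begin{document}

\title{On the Approximability of the Maximum TSP\\ with Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum traveling salesman problem with weights that satisfy the triangle inequality. The best approximation guarantee known for symmetric weights has been $7/8$ since 2002, and the best one for asymmetric weights has been $35/44$ since 2007. We improve both. For every fixed $\epsilon>0$, we give deterministic polynomial-time algorithms with guarantee $9/10-\epsilon$ in the symmetric case and $5/6-\epsilon$ in the asymmetric case. Our starting point is an idea from the analysis of the subtour LP for the 1,2-TSP: the subtour constraints ensure that a single matching can patch all the cycles of a 2-matching. We prove a weighted form of this statement. We then show how to choose the matching so that the endpoints of the resulting paths are spread over the whole instance, which lets us recover half of the lost weight when the paths are joined.
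\end{abstract}

\section{Introduction}

In the Maximum Traveling Salesman Problem (Max TSP), we are given a set $V$ of $n$ cities and a weight $w(u,v)\ge 0$ for each ordered pair of cities, with $w(u,u)=0$. We look for a tour through all the cities whose weight is as large as possible, and we write $\OPT$ for this largest weight. An instance is {\em symmetric} if $w(u,v)=w(v,u)$ for all $u,v$, and it is {\em metric} if $w(u,v)\le w(u,c)+w(c,v)$ for all $u,v,c$. Even the symmetric metric case is APX-hard, as one sees by exchanging the two distances in the hardness result of Papadimitriou and Yannakakis~\cite{PY} for the TSP with distances one and two (the 1,2-TSP).

Without the triangle inequality, Serdyukov~\cite{Ser} obtains a guarantee of $\tfrac34$ for symmetric weights, and Dudycz, Marcinkowski, Paluch and Rybicki~\cite{DMPR} raise it to $\tfrac45$. For asymmetric weights, Kaplan, Lewenstein, Shafrir and Sviridenko~\cite{KLSS} obtain $\tfrac23$. Paluch, Elbassioni and van Zuylen~\cite{PEZ} reach the same ratio by a simpler method, and Paluch~\cite{Pal} improves it to $\tfrac7{10}$.

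For metric instances, Kostochka and Serdyukov~\cite{KS} proved guarantees of $\tfrac56$ in the symmetric case and $\tfrac34$ in the asymmetric case. In 2002, Hassin and Rubinstein~\cite{HR} gave a randomized algorithm for the symmetric case whose guarantee tends to $\tfrac78$, and Kowalik and Mucha~\cite{KM78} later achieved $\tfrac78$ deterministically. The asymmetric bound was raised to $\tfrac{10}{13}$ in~\cite{KLSS}, to $\tfrac{31}{40}$ by Bl\"aser, Ram and Sviridenko~\cite{BRS}, and in 2007 to $\tfrac{35}{44}\approx0.795$ by Kowalik and Mucha~\cite{KM35}. To our knowledge, it has been open since then whether either $\tfrac78$ or $\tfrac{35}{44}$ can be improved.

In a metric instance, a random tour has expected weight at least $\tfrac12\OPT$. One may therefore hope that disjoint paths of weight $\alpha\,\OPT$ can be joined so as to regain half of what is missing, for a guarantee of $(1+\alpha)/2$. The symmetric bounds $\tfrac56$ and $\tfrac78$ have this form, with $\alpha=\tfrac23$ and $\alpha=\tfrac34$. For an arbitrary set of paths, however, the endpoints may all be close to each other, and then joining them gains almost nothing. What we need is a family of heavy path systems that is flexible enough to let us control where the endpoints lie.

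We find such a family in work on the 1,2-TSP. Papadimitriou and Yannakakis~\cite{PY} compute a cycle cover and use a matching to decide where its cycles are patched together. Qian, Schalekamp, Williamson and van Zuylen~\cite{QSWZ} show that the subtour LP controls this matching: they turn a vertex cover that witnesses unmatched cycles into a solution of the dual LP, and conclude that every cycle of cost-1 edges can be matched when the LP value is below $n+1$. For the symmetric Max TSP, the subtour LP is
\begin{align}
\text{Max}\quad & \sum_{e} w(e)x(e) \notag\\
\text{subject to:}\quad & x(\delta(v))=2, && \forall v\in V, \label{eq:deg}\\
& x(\delta(S))\ge 2, && \forall S\subset V,\ \emptyset\ne S\ne V, \label{eq:sub}\\
& x(e)\ge0, && \forall e. \notag
\end{align}
Here $e$ ranges over the edges of the complete graph on $V$, and $x(\delta(S))$ is the total value on the edges between $S$ and $V\setminus S$. We prove a weighted counterpart of the lemma of Qian et al. If $x$ is feasible and $C$ is a cycle cover without triangles, then $x/5$ is a convex combination of matchings, each of which touches every cycle of $C$. Each such matching turns $C$ into a set of paths, and these paths depend linearly on the matching.

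Using this, we give a deterministic $(\tfrac9{10}-\epsilon)$-approximation algorithm for the symmetric metric Max TSP, for every fixed $\epsilon>0$. The weight gained by joining paths in random order is essentially a quadratic function of the paths, and hence of the matching. We show that a fractional matching can be rounded with almost no loss in this function. The same rounding theorem, applied to a different matching problem, gives a deterministic $(\tfrac56-\epsilon)$-approximation algorithm for the asymmetric metric Max TSP.

We use several further ideas from earlier work. Placing a scaled subtour solution in the matching polytope goes back to Wolsey~\cite{Wol}, and joining paths at random is used by Hassin and Rubinstein~\cite{HR}. Our triangle-free cycle cover comes from the recent approximation scheme of Bosch-Calvo, Grandoni, Kobayashi and Noguchi~\cite{BGKN}. We merge two matchings by cutting their symmetric difference into short pieces and choosing independently in each piece; this method is due to Arora, Frieze and Kaplan~\cite{AFK}, and was developed further by Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}. Finally, our asymmetric algorithm builds on the cycle covers with half-edges of Paluch, Elbassioni and van Zuylen~\cite{PEZ}.

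The paper proceeds as follows. Section~\ref{sec:prelim} collects the known results that we use and proves the lemma on patching cycles. In Section~\ref{sec:spread}, we introduce the quadratic function and prove the rounding theorem. We derive the guarantee for symmetric weights in Section~\ref{sec:sym}, and the one for asymmetric weights in Section~\ref{sec:asym}. We end with a conjecture in Section~\ref{sec:conc}.

\section{Preliminaries and a first bound}\label{sec:prelim}

We fix a rational $\epsilon\in(0,1)$. The constants in our $O(\cdot)$ notation may depend on $\epsilon$ but not on the instance. We assume that $n$ is larger than a suitable constant, since smaller instances can be solved by enumeration. We also assume that some weight is positive, and we scale the weights so that $\sum_{u,v\in V}w(u,v)=n^2$. Let
\[
r^+(u)=\frac1n\sum_{c\in V}w(u,c),\qquad r^-(v)=\frac1n\sum_{c\in V}w(c,v),
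\]
so that $\sum_u r^+(u)=\sum_v r^-(v)=n$. Averaging the triangle inequality over $c$ gives
\begin{equation}\label{eq:tri}
w(u,v)\le r^+(u)+r^-(v).
\end{equation}
Thus a set of arcs with all indegrees and outdegrees at most one has weight at most $2n$. A uniformly random tour has expected weight $n^2/(n-1)$, and so
\begin{equation}\label{eq:opt}
n\le \OPT\le 2n.
\end{equation}

A {\em partial tour} is a collection of node-disjoint paths that covers $V$, where a path may consist of a single city. The paths are undirected in the symmetric case and directed in the asymmetric case. A {\em 2-matching} is a set of edges with at most two edges at each node, and a {\em cycle cover} is a 2-matching with exactly two edges at each node. The {\em matching polytope} of a graph is the convex hull of its matchings, which we identify with their incidence vectors. We write $E(U)$ for the set of edges with both ends in $U$.

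\begin{theorem}[Edmonds~\cite{Edm}]\label{thm:edm}
A vector $z\ge0$ lies in the matching polytope if and only if $z(\delta(v))\le1$ for every node $v$, and $|U|-2z(E(U))\ge1$ for every node set $U$ of odd size.
\end{theorem}

These inequalities can be separated in polynomial time~\cite{PR}. Hence we can optimize over the matching polytope subject to additional explicit linear constraints, and we can write any rational point in it as a convex combination of polynomially many matchings, both in polynomial time~\cite{GLS}. If $z(\delta(v))=1$, then every matching in such a combination covers $v$. The subtour LP can also be solved in polynomial time~\cite{GLS}.

\begin{theorem}[Bosch-Calvo et al.~\cite{BGKN}]\label{thm:ptas}
For every fixed $\epsilon>0$, there is a polynomial-time algorithm that, given a simple graph with nonnegative edge weights, finds a 2-matching without triangles whose weight is at least $1-\epsilon$ times the maximum weight of such a 2-matching.
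\end{theorem}

For the rest of this section, the weights are symmetric. A tour contains no triangle, so Theorem~\ref{thm:ptas} gives a 2-matching of weight at least $(1-\epsilon)\OPT$ whose cycles have at least four cities. If it has components that are paths, we join them into one path. If this path has at least four cities, we close it into a cycle. Otherwise the cycles contain at least $n-3$ edges; we remove the lightest of them, which has weight at most $2n/(n-3)$, and insert the path in its place. We obtain a cycle cover $C$ in which every cycle has at least four cities, and
\begin{equation}\label{eq:C}
w(C)\ge(1-\epsilon)\OPT-O(1).
\end{equation}

We patch the cycles as follows. Orient each cycle of $C$, and let $v'$ be the successor of $v$. Given a matching $N$ on the cities, let $P(N)$ be obtained from $C$ by first deleting the edge $vv'$ for every city $v$ covered by $N$, and then adding the edges of $N$. We say that $N$ {\em touches} a cycle if it covers one of its cities. The deletions split each touched cycle into paths, and the last cities of these paths are exactly the cities covered by $N$. Adding $N$ then joins the paths in pairs. Thus {\em $P(N)$ consists of node-disjoint paths and the cycles of $C$ that $N$ does not touch}. This remains true when $N$ contains edges of $C$.

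To force $N$ to touch every cycle, we define a graph $H_C$. It contains the complete graph on $V$. In addition, for each cycle $Z$ of $C$ with $k$ cities, it has $k-1$ {\em dummy nodes}, each adjacent to all the cities of $Z$. If a matching of $H_C$ covers all the cities of $Z$, then at least one of them is matched to a city.

We now show that the subtour constraints supply the matchings we need.

\begin{lemma}\label{lem:touch}
Let $x$ be feasible for the subtour LP. Set $z(e)=\tfrac15x(e)$ for each edge $e$ between two cities, and set $z(f)=\tfrac{3}{5(k-1)}$ for each edge $f$ between a city and a dummy node of a cycle with $k$ cities. Then $z$ lies in the matching polytope of $H_C$, and $z(\delta(v))=1$ for every city $v$.
\end{lemma}

\begin{proof}
By (\ref{eq:deg}), the value at a city is $\tfrac25+\tfrac35=1$. The value at a dummy node is $\tfrac{3k}{5(k-1)}\le\tfrac45$, since $k\ge4$.

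Let $U$ be a nonempty set of nodes of $H_C$, and let $S=U\cap V$. For a cycle $Z$ with $k$ cities, suppose that $U$ contains $i$ of its cities and $j$ of its dummy nodes, and put
\[
\varphi(Z)=\frac35\,i+j-\frac{6\,ij}{5(k-1)}.
\]
The degree constraints give $2x(E(S))=2|S|-x(\delta(S))$, and therefore
\[
|U|-2z(E(U))=\frac15x(\delta(S))+\sum_Z\varphi(Z).
\]
By Theorem~\ref{thm:edm}, it suffices to show that the right-hand side is at least 1.

If $i=0$, then $\varphi(Z)=j\ge0$. If $i\ge1$, we claim that $\varphi(Z)\ge\tfrac35$. The expression is affine in each of $i$ and $j$, so its minimum over $[1,k]\times[0,k-1]$ is attained at a corner. At $(1,0)$, $(k,0)$, $(1,k-1)$ and $(k,k-1)$ its values are
\[
\tfrac35,\qquad \tfrac35k,\qquad k-\tfrac85,\qquad \tfrac25k-1,
\]
and all four are at least $\tfrac35$ because $k\ge4$.

We now distinguish three cases. If $S=\emptyset$, the right-hand side equals $|U|\ge1$. If $\emptyset\ne S\ne V$, it is at least $\tfrac25+\tfrac35$ by (\ref{eq:sub}) and the claim. Finally, let $S=V$. If $C$ has two or more cycles, the right-hand side is at least $\tfrac65$. If $C$ is a single cycle, then $i=k=n$, and it is at least $\tfrac25n-1\ge1$.
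\end{proof}

Let $x$ be an optimal solution of the subtour LP, so that $w(x)\ge\OPT$. Draw a matching from a convex combination for $z$, and let $N$ be its set of edges between cities. Then $P(N)$ is a partial tour. Each edge $e$ is in $N$ with probability $\tfrac15x(e)$, and each city is covered by $N$ with probability $\tfrac25$. Hence
\begin{equation}\label{eq:first}
\E[w(P(N))]=\tfrac35w(C)+\tfrac15w(x)\ge(\tfrac45-\epsilon)\OPT-O(1).
\end{equation}
The ratio $\tfrac45$ is already known~\cite{DMPR}. What we gain is that every city has the same expected degree in $P(N)$, and that any matching of $H_C$ covering the cities gives a partial tour. In the next section we show how to exploit these two properties.

\section{Better bounds if the endpoints are spread out}\label{sec:spread}

We treat the symmetric and asymmetric cases together by using vectors indexed by the arcs $(u,v)$ with $u\ne v$. Let $\mathbf 1_{uv}$ be the unit vector of the arc $(u,v)$. An undirected edge $uv$ is represented by $\chi_{uv}=\tfrac12(\mathbf 1_{uv}+\mathbf 1_{vu})$. The {\em vector} of a set of arcs or edges is the sum of the vectors of its members; its inner product with $w$ is the weight of the set. We use the two norms
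\[
|y|=\sum_{(u,v)}|y(u,v)|,\qquad \|y\|=\sum_{(u,v)}\bigl(1+r^+(u)+r^-(v)\bigr)\,|y(u,v)|.
\]
Clearly $|y|\le\|y\|$. If $y\ge0$ has all indegrees and outdegrees at most one, then $\|y\|\le3n$.

Fix $\gamma\in\{\tfrac15,\tfrac13\}$; we aim for partial tours with about $\gamma n$ paths. For any vector $y$, let
\[
a_u=1-\sum_v y(u,v),\qquad b_v=1-\sum_u y(u,v),\qquad t=\frac1{\gamma n}\sum_u a_u-1,
\]
and define the quadratic function
\[
\Phi(y)=w\cdot y+\frac1{\gamma n}\sum_{u,v}a_u\,w(u,v)\,b_v-\frac n\epsilon\,t^2 .
\]
The second term estimates the weight gained by joining the paths, and the third penalizes a wrong number of paths. If all indegrees and outdegrees of $y$ equal $1-\gamma$, then $a_u=b_u=\gamma$ for all $u$ and $t=0$. By (\ref{eq:opt}), such a vector satisfies
\begin{equation}\label{eq:uniform}
\Phi(y)=w\cdot y+\gamma n\ \ge\ w\cdot y+\frac\gamma2\,\OPT.
\end{equation}

\begin{lemma}\label{lem:complete}
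Given a partial tour with vector $y$, we can find in polynomial time a tour of weight at least $\Phi(y)-\epsilon n-2/\gamma$.
\end{lemma}

\begin{proof}
Let the partial tour have $p$ paths. In the symmetric case, orient them independently and uniformly at random. In both cases, $a_u$ is the probability that $u$ is the last city of its path, and $b_u$ is the probability that it is the first. In particular, $p=\sum_ua_u=(1+t)\gamma n$.

Let $g_{ij}$ be the sum of $a_u\,w(u,v)\,b_v$ over all $u$ in the $i$th path and $v$ in the $j$th path, and let $G=\frac1p\sum_{i\ne j}g_{ij}$. Join the paths in a uniformly random cyclic order. If $p\ge2$, then path $j$ follows path $i$ with probability $1/(p-1)$, so the expected weight added is at least $G$. This also holds if $p=1$, when $G=0$.

By (\ref{eq:tri}), $g_{ij}$ is at most the expected value of $r^+$ at the last city of path $i$ plus the expected value of $r^-$ at the first city of path $j$. Hence $\sum_ig_{ii}\le2n$ and $0\le G\le2n$. It follows that
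\[
G=\frac{pG}{\gamma n}-tG\ \ge\ \frac1{\gamma n}\sum_{u,v}a_u\,w(u,v)\,b_v-\frac2\gamma-2n|t|.
\]
Since $2|t|\le\epsilon+t^2/\epsilon$, the expected weight of the tour is at least $\Phi(y)-\epsilon n-2/\gamma$. To find such a tour deterministically, we fix the paths and their orientations one at a time along the tour, always keeping the conditional expectation as large as possible.
\end{proof}

By (\ref{eq:uniform}) and Lemma~\ref{lem:complete}, our task is to pass from a fractional vector to a partial tour without losing much in $\Phi$. The next lemma describes two kinds of steps that are safe.

\begin{lemma}\label{lem:smooth}
The function $\Phi$ has the following properties.
\begin{itemize}
\item[(a)] If $\|y\|,\|y'\|\le\beta n$ for some $\beta\ge1$, then $|\Phi(y)-\Phi(y')|=O(\beta\,\|y-y'\|)$.
\item[(b)] Let $Y=y+Y_1+\dots+Y_m$, where $y$ is fixed and the $Y_i$ are independent random vectors with explicitly listed distributions. Suppose that always $|Y_i|\le\lambda$ and $\|Y_i\|\le s_i$. Then we can find in polynomial time outcomes of the $Y_i$ for which
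\[
\Phi(Y)\ge\Phi(\E Y)-O\Bigl(\frac\lambda n\sum_i s_i\Bigr).
\]
\end{itemize}
\end{lemma}

We prove the lemma at the end of the section, and first use it to round fractional matchings.

Let $H$ be a graph of size polynomial in $n$. Suppose we are given a vector $y_0$ and, for each edge $f$ of $H$, a vector $y_f$ and a {\em size} $s(f)$, such that
\begin{equation}\label{eq:model}
\|y_0\|\le3n,\qquad |y_f|\le3,\qquad \|y_f\|\le s(f).
\end{equation}
For a vector $z$ on the edges of $H$, we write $y(z)=y_0+\sum_fz(f)\,y_f$.

\begin{theorem}\label{thm:round}
Let $z$ be a rational point in the matching polytope of $H$, and let $T$ be the set of nodes $v$ with $z(\delta(v))=1$. Suppose that (\ref{eq:model}) holds and that every matching covering $T$ has total size at most $12n$. Then we can find in polynomial time matchings $M_1,\dots,M_K$ that cover $T$, and a matching $M$ contained in $F=M_1\cup\dots\cup M_K$, such that
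\begin{itemize}
\item[(i)] $\Phi(y(M))\ge\Phi(y(z))-O(n^{6/7})$;
\item[(ii)] the sum of $\sigma(v)$ over the nodes $v\in T$ not covered by $M$ is $O(n^{6/7})$, where $\sigma(v)$ is the total size of the edges of $F$ at $v$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $K=\lceil n^{1/7}\rceil$ and $L=K^4$. We first replace $z$ by an average of $K$ matchings, and then merge these matchings one by one.

Write $z$ as a convex combination of matchings, and consider $K$ independent samples $M_1,\dots,M_K$ from it. They all cover $T$. The vectors $Y_i=\frac1K\sum_{f\in M_i}y_f$ satisfy $|Y_i|\le\|Y_i\|\le12n/K$. By Lemma~\ref{lem:smooth}(b), we can fix the samples so that their average $z_1$ satisfies
\[
\Phi(y(z_1))\ge\Phi(y(z))-O(n/K).
\]
We have $s(F)\le12Kn$, so the values $\sigma(v)$ sum to at most $24Kn$. Moreover, $\|y(\hat z)\|\le15Kn$ for every $\hat z\in[0,1]^F$.

Let $N_1=M_1$. For $j=2,\dots,K$ we construct a matching $N_j\subseteq N_{j-1}\cup M_j$, and we keep track of
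\[
z_j=\frac jK\,N_j+\frac1K\sum_{i>j}M_i.
\]
The output is $M=N_K=z_K$.

The symmetric difference of $N_{j-1}$ and $M_j$ consists of paths and cycles. In each component with more than $L$ nodes, number the nodes consecutively and mark one residue class modulo $L$. Call a node {\em affected} if it is marked or is adjacent to a marked node in its component. Each node is affected for at most three choices of the class. We can therefore choose the classes so that the sum of $\sigma$ over all affected nodes is at most $\frac3L\cdot24Kn=O(Kn/L)$.

Delete all edges at marked nodes from $N_{j-1}$ and $M_j$, and call the resulting matchings $N'$ and $M'$. Both ends of each deleted edge are affected. Replacing $N_{j-1}$ and $M_j$ by $N'$ and $M'$ changes $y(z_{j-1})$ by a vector of norm $O(Kn/L)$. By Lemma~\ref{lem:smooth}(a), it changes $\Phi$ by $O(K^2n/L)$.

Every component of the symmetric difference of $N'$ and $M'$ has at most $2L$ edges. We form $N_j$ by taking $N'\cap M'$ and, independently in each component, either its edges from $N'$, with probability $(j-1)/j$, or its edges from $M'$, with probability $1/j$. The result is a matching, and
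\[
\E\Bigl[\frac jK\,N_j\Bigr]=\frac{j-1}K\,N'+\frac1K\,M'.
\]
We apply Lemma~\ref{lem:smooth}(b), with one random vector for the contribution of each component to $y(z_j)$. We may take $\lambda=6L$ and $\sum_is_i\le s(F)\le12Kn$. Hence we can make the choices so that $\Phi$ decreases by $O(KL)$.

Altogether, the decrease in $\Phi$ is
\[
O(n/K)+K\cdot O(K^2n/L+KL)=O(n/K+K^6)=O(n^{6/7}),
\]
which proves (i). For (ii), note that a node covered by both $N'$ and $M'$ is covered by $N_j$, since its two edges either coincide or lie in the same component. So a node of $T$ that $M$ does not cover was affected in one of the steps. The sum of $\sigma$ over such nodes is $K\cdot O(Kn/L)=O(n/K^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We claim that $\Phi(y)=\Phi(0)+\ell(y)+B(y,y)$, where $\ell$ is linear, $B$ is bilinear, and
\begin{equation}\label{eq:bil}
|\ell(y)|=O(\|y\|),\qquad |B(y,y')|=O\Bigl(\frac{\|y\|\,|y'|+|y|\,\|y'\|}{n}\Bigr).
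\end{equation}
Let $d^+_u(y)=\sum_vy(u,v)$, $d^-_v(y)=\sum_uy(u,v)$, and $d(y)=\sum_ud^+_u(y)$. Then $a_u=1-d^+_u(y)$, $b_v=1-d^-_v(y)$ and $t=\frac{1-\gamma}\gamma-\frac{d(y)}{\gamma n}$. Expanding $\Phi$ gives
\begin{align*}
\ell(y)&=w\cdot y-\frac1\gamma\sum_{(u,v)}\bigl(r^+(u)+r^-(v)\bigr)y(u,v)+\frac{2(1-\gamma)}{\epsilon\gamma^2}\,d(y),\\
B(y,y')&=\frac1{\gamma n}\sum_{u,v}d^+_u(y)\,w(u,v)\,d^-_v(y')-\frac{d(y)\,d(y')}{\epsilon\gamma^2n}.
\end{align*}
By (\ref{eq:tri}), we have $|w\cdot y|\le\|y\|$, and the double sum in $B$ is at most $\|y\|\,|y'|+|y|\,\|y'\|$ in absolute value. Together with $|d(y)|\le|y|\le\|y\|$, this gives (\ref{eq:bil}).

For (a), put $\Delta=y'-y$. Then $\Phi(y')-\Phi(y)=\ell(\Delta)+B(\Delta,y')+B(y,\Delta)$, and each term is $O(\beta\|\Delta\|)$ in absolute value by (\ref{eq:bil}).

For (b), put $\Delta_i=Y_i-\E Y_i$. These vectors are independent and have mean zero, so
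\[
\E\,\Phi(Y)=\Phi(\E Y)+\sum_i\E\,B(\Delta_i,\Delta_i).
\]
Since $|\Delta_i|\le2\lambda$ and $\|\Delta_i\|\le2s_i$, the $i$th term of the sum is $O(\lambda s_i/n)$ in absolute value. The same identity lets us compute the conditional expectation of $\Phi(Y)$ when some of the $Y_i$ are fixed. We fix them one at a time without decreasing it.
\end{proof}

\section{A guarantee of $\tfrac9{10}$ for symmetric weights}\label{sec:sym}

We now combine the two preceding sections. The matching returned by Theorem~\ref{thm:round} may fail to touch some cycles. We will charge the cost of opening these cycles to the cities that it leaves uncovered.

\begin{theorem}\label{thm:sym}
For every fixed $\epsilon>0$, there is a deterministic polynomial-time $(\tfrac9{10}-\epsilon)$-approximation algorithm for the symmetric metric Max TSP.
\end{theorem}

\begin{proof}
Let $\gamma=\tfrac15$. Compute the cycle cover $C$ of Section~\ref{sec:prelim} and an optimal solution $x$ of the subtour LP. Let $H=H_C$, and let $z$ be the point given by Lemma~\ref{lem:touch}.

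Let $y_0$ be the vector of $C$. For an edge $f=uv$ between two cities, set
\[
y_f=\chi_{uv}-\chi_{uu'}-\chi_{vv'},\qquad s(f)=\|\chi_{uv}\|+\|\chi_{uu'}\|+\|\chi_{vv'}\|.
\]
For an edge $f$ between a city $v$ and a dummy node, set $y_f=0$ and $s(f)=\|\chi_{vv'}\|$. Then (\ref{eq:model}) holds. If $M$ is any matching of $H$, and $N$ is its set of edges between cities, then $y(M)$ is the vector of $P(N)$. The size of $M$ is at most the sum of the norms of the vectors of $N$ and $C$, which is at most $6n$.

By the degree constraints, $y(z)=\tfrac35y_0+\tfrac15\sum_ex(e)\chi_e$. All indegrees and outdegrees of this vector equal $\tfrac45$. Hence (\ref{eq:first}) and (\ref{eq:uniform}) give
\[
\Phi(y(z))\ge\tfrac35w(C)+\tfrac15w(x)+\tfrac1{10}\OPT\ge(\tfrac9{10}-\epsilon)\OPT-O(1).
\]

Let $M$ be the matching from Theorem~\ref{thm:round}, and let $N$ be its set of edges between cities. Consider a cycle of $C$ that $N$ does not touch. It has more cities than dummy nodes, so one of its cities $v$ is not covered by $M$. We delete the edge $vv'$ from $P(N)$. Doing this for each untouched cycle leaves a partial tour; let $y$ be its vector.

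Every city $v$ belongs to $T$, so $F$ has an edge at $v$, and $\sigma(v)\ge\|\chi_{vv'}\|$. By Theorem~\ref{thm:round}(ii), it follows that $\|y-y(M)\|=O(n^{6/7})$. Both vectors have norm at most $3n$. Lemma~\ref{lem:smooth}(a) and Theorem~\ref{thm:round}(i) now show that $\Phi(y)\ge\Phi(y(z))-O(n^{6/7})$. By Lemma~\ref{lem:complete}, we obtain a tour of weight at least
\[
(\tfrac9{10}-\epsilon)\OPT-\epsilon n-O(n^{6/7}).
\]
Since $\OPT\ge n$ and $n$ is large, this is at least $(\tfrac9{10}-3\epsilon)\OPT$. Running the algorithm with $\epsilon/3$ in place of $\epsilon$ proves the theorem.
\end{proof}

\section{A guarantee of $\tfrac56$ for asymmetric weights}\label{sec:asym}

The patching step of Section~\ref{sec:prelim} reverses paths, so it cannot be used with asymmetric weights. We instead apply Theorem~\ref{thm:round} to the cycle covers with half-edges of Paluch, Elbassioni and van Zuylen~\cite{PEZ}, which we describe in the following form.

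A {\em signed 2-matching} is a 2-matching in the complete undirected graph on $V$ in which each end of each edge is labeled ``in'' or ``out'', and no city has two ends with the same label. The end at $u$ of an edge $uv$ contributes $\tfrac13\mathbf 1_{uv}$ if it is labeled ``out'', and $\tfrac13\mathbf 1_{vu}$ if it is labeled ``in''. The vector of a signed 2-matching is the sum of these contributions.

\begin{lemma}\label{lem:three}
For every component of a signed 2-matching, we can find in linear time three sets of node-disjoint directed paths, using only arcs along the edges of the component, such that the average of their vectors is the vector of the component.
\end{lemma}

This is essentially the decomposition of~\cite{PEZ}. We give a proof in our notation in Appendix~\ref{app:three}.

It is not enough for us to take the heaviest signed 2-matching. Its vector may have indegree 1 at some cities and outdegree 1 at others, and then (\ref{eq:uniform}) does not apply. We therefore optimize over convex combinations of signed 2-matchings and require the degrees to be balanced.

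\begin{theorem}\label{thm:asym}
For every fixed $\epsilon>0$, there is a deterministic polynomial-time $(\tfrac56-\epsilon)$-approximation algorithm for the asymmetric metric Max TSP.
\end{theorem}

\begin{proof}
Let $\gamma=\tfrac13$ and $y_0=0$. The graph $H$ has two {\em ports} $u^\pout$ and $u^\pin$ for each city $u$, and a node $[u,v]$ for each ordered pair of distinct cities. The node $[u,v]$ is joined
\begin{itemize}
\item to $[v,u]$, by an edge $f$ with $y_f=0$ and $s(f)=0$;
\item to $u^\pout$, by an edge $f$ with $y_f=\tfrac13\mathbf 1_{uv}$ and $s(f)=\|\mathbf 1_{uv}\|+\|\mathbf 1_{vu}\|$;
\item to $u^\pin$, by an edge $f$ with $y_f=\tfrac13\mathbf 1_{vu}$ and $s(f)=\|\mathbf 1_{uv}\|+\|\mathbf 1_{vu}\|$.
\end{itemize}
Then (\ref{eq:model}) holds. We say that a matching of $H$ {\em uses} the edge $uv$ if both $[u,v]$ and $[v,u]$ are matched to ports. The used edges, labeled according to these ports, form a signed 2-matching. The arcs along the edges of a 2-matching, taken in both directions, have total norm at most $6n$. So the edges of $H$ that match the nodes of used edges have total size at most $12n$. In a perfect matching, all other edges have size 0, and the size condition of Theorem~\ref{thm:round} follows.

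We compute a point $z$ that maximizes $w\cdot y(z)$ subject to the following constraints: $z$ is in the matching polytope of $H$, it has value 1 at every node, and all indegrees and outdegrees of $y(z)$ equal $\tfrac23$. A tour gives a feasible point. For each of its arcs $(u,v)$, match $u^\pout$ to $[u,v]$ and $v^\pin$ to $[v,u]$, and match the remaining nodes $[u,v]$ and $[v,u]$ to each other. For this point, $y(z)$ is $\tfrac23$ times the vector of the tour. Hence the optimal point satisfies $w\cdot y(z)\ge\tfrac23\OPT$, and (\ref{eq:uniform}) gives
\[
\Phi(y(z))\ge\tfrac23\OPT+\tfrac16\OPT=\tfrac56\OPT.
\]

Apply Theorem~\ref{thm:round}, in which $T$ is now the set of all nodes, to obtain a matching $M$. We turn $M$ into a partial tour in three steps.

First, we discard each edge $f\in M$ that matches a node $[u,v]$ to a port although $uv$ is not used. In this situation $[v,u]$ is not covered by $M$. The edge $f$ belongs to one of the perfect matchings $M_i$, and $M_i$ must match $[v,u]$ to a port by an edge of the same size. Thus $s(f)\le\sigma([v,u])$. By Theorem~\ref{thm:round}(ii), the discarded edges have total size $O(n^{6/7})$. We are left with a signed 2-matching, whose vector has norm $O(n)$ and differs from $y(M)$ by a vector of norm $O(n^{6/7})$.

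Second, we make the components short. Let $L=\lceil\sqrt n\rceil$. In each component with more than $L$ edges, we number the edges consecutively and delete the residue class modulo $L$ for which the sum of $\|\mathbf 1_{uv}\|+\|\mathbf 1_{vu}\|$ is smallest. This changes the vector by a vector of norm $O(n/L)$, and leaves components with at most $2L$ edges. By Lemma~\ref{lem:smooth}(a), the first two steps change $\Phi$ by $O(n^{6/7})$.

Third, for each remaining component, let $Y_i$ be the vector of one of the three sets of paths from Lemma~\ref{lem:three}, chosen uniformly and independently. Different components are node-disjoint, so every outcome is a partial tour. The expected vector is that of the signed 2-matching. Lemma~\ref{lem:smooth}(b) applies with $\lambda=2L$ and $\sum_is_i\le6n$, and gives an outcome for which $\Phi$ decreases by $O(L)$.

We have found a partial tour whose vector $y$ satisfies $\Phi(y)\ge\tfrac56\OPT-O(n^{6/7})$. By Lemma~\ref{lem:complete} and (\ref{eq:opt}), it extends to a tour of weight at least $(\tfrac56-2\epsilon)\OPT$ when $n$ is large. It remains to replace $\epsilon$ by $\epsilon/2$.
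\end{proof}

\begin{remark}
Both guarantees carry over to the problem of finding a Hamiltonian path of maximum weight. Such a path weighs at most $\OPT$, and deleting the lightest edge of our tour loses at most a $1/n$ fraction of its weight.
\end{remark}

\section{Conjectures and conclusions}\label{sec:conc}

We have shown that the guarantees $\tfrac78$ and $\tfrac{35}{44}$ for the metric Max TSP can both be improved. We have no reason to think that $\tfrac9{10}$ or $\tfrac56$ is best possible.

In the symmetric case, the cycles with four cities are what limits our algorithm. For longer cycles, the last corner value $\tfrac25k-1$ in the proof of Lemma~\ref{lem:touch} is larger than necessary. We cannot simply exclude cycles with four cities, since finding a heaviest cycle cover without them is APX-hard for general weights~\cite{Man}. On the other hand, each path of $P(N)$ contains only one edge of $N$, whereas the algorithm of Papadimitriou and Yannakakis sometimes saves an edge by patching two cycles at adjacent cities. A weighted version of that step may lead to the following.

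\begin{conj}
For every fixed $\epsilon>0$, there is a polynomial-time $(\tfrac{11}{12}-\epsilon)$-approximation algorithm for the symmetric metric Max TSP.
\end{conj}

Finally, both of our guarantees have the form $(1+\alpha)/2$, where $\alpha$ is a ratio that can be achieved for general weights. Our proofs depend on describing the partial tours by matchings. We do not know whether every $\alpha$-approximation algorithm for general weights can be converted into an algorithm with guarantee $(1+\alpha)/2-\epsilon$ for metric weights.

\appendix
\section{Proof of Lemma~\ref{lem:three}}\label{app:three}

\begin{proof}
The component is a path, or a cycle with at least three edges. We may assume that it has an edge. Fix a direction in which to traverse it, so that each edge has a {\em forward arc} and a {\em backward arc}. Call a city {\em forward} if its end of the following edge is labeled ``out'' or its end of the preceding edge is labeled ``in''. For a city with two edges, these two conditions are equivalent. Call the other cities {\em backward}.

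An edge is {\em forward} if both of its cities are forward, {\em backward} if both are backward, and {\em mixed} otherwise. Each end at a forward city contributes a third of the forward arc, and each end at a backward city contributes a third of the backward arc. We must therefore use the forward arc of each forward edge twice, the backward arc of each backward edge twice, and each arc of each mixed edge once. We start with the following sets, which have these multiplicities:
\begin{itemize}
\item $P_1$ contains the forward arcs of the forward and the mixed edges;
\item $P_2$ contains the backward arcs of the backward and the mixed edges;
\item $P_3$ contains the forward arcs of the forward edges and the backward arcs of the backward edges.
\end{itemize}
A forward edge and a backward edge never share a city. So each set has indegrees and outdegrees at most one, and uses at most one arc of each edge. It consists of node-disjoint paths unless the component is a cycle and the set uses all of its edges. We are thus done if the component is a path, or if edges of all three kinds occur.

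Otherwise the component is a cycle, and its number of mixed edges is even. Reversing the traversal exchanges forward and backward, so we may assume that there is no backward edge. Three cases remain.

If all edges are forward, we choose three distinct edges. For $i=1,2,3$, we let $P_i$ consist of all forward arcs except that of the $i$th chosen edge.

If there are both forward and mixed edges, we move the forward arc of one mixed edge from $P_1$ to $P_3$. Now $P_1$ misses that edge, and $P_2$ misses the forward edges. The set $P_3$ contains only forward arcs, and it misses a second mixed edge.

If all edges are mixed, the cycle has at least four edges, and $P_3$ is empty. We choose two edges with no common city. We move the forward arc of the first from $P_1$ to $P_3$, and the backward arc of the second from $P_2$ to $P_3$.

In each case the multiplicities are as required, and all three sets consist of node-disjoint paths.
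\end{proof}

\end{document}
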